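\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\def\BC{\mathbb{C}}
\def\BZ{\mathbb{Z}}
\def\BH{\mathbb{H}}

\begin{document}

\title{A short proof of an explicit bound on the coefficients of modular polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract.}
We give a short proof of the bound of Breuer and Pazuki on the height of the modular polynomials $\Phi_N$, in a stronger form: the $\log\log N$ term disappears and the constant is smaller. The proof averages over a horizontal line in the upper half-plane and applies Parseval's identity to two theta series. It treats all $N\geq1$ at once and needs no computer.

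{\flushleft
\textbf{Keywords:} Modular polynomials, heights, theta functions.\\
\textbf{Mathematics Subject Classification:} 11G05, 11F03.}

\begin{center}
---------
\end{center}

\section{Introduction}

The \emph{height} $h(P)$ of a non-zero complex polynomial $P$, in any number of variables, is the logarithm of the largest absolute value of its coefficients. We are concerned with the height of the classical modular polynomial $\Phi_N\in\BZ[X,Y]$, whose zeros are the pairs $(j(E),j(E'))$ for which there is a cyclic isogeny $E\to E'$ of degree $N$. Explicit bounds on $h(\Phi_N)$ determine how much precision, or how many primes, suffice to compute $\Phi_N$. They are expressed in terms of
\[
\psi(N)=N\prod_{p|N}\Big(1+\frac1p\Big)
\quad\text{and}\quad
\lambda_N=\sum_{p^n\|N}\frac{p^n-1}{p^{n-1}(p^2-1)}\log p .
\]

The order of growth was found by Paula Cohen Tretkoff \cite{Coh}, whose result can be written as
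\[
h(\Phi_N)=6\psi(N)\big[\log N-2\lambda_N+O(1)\big].
\]
Explicit upper bounds were given by Br\"oker and Sutherland \cite{BrSu} for prime $N$, and by Pazuki \cite{Paz} for all $N$, the latter with a larger main term. Breuer and Pazuki \cite[Theorem 1.1]{BP} reached the correct main term by showing that, for all $N\geq2$,
\begin{equation}\label{eq:BP}
h(\Phi_N)\leq 6\psi(N)\big[\log N-2\lambda_N+\log\log N+4.436\big].
\end{equation}
They move the points representing the isogenous curves into the fundamental domain, apply estimates from \cite{Paz} there, and improve the resulting bound recursively. Interpolation and a numerical optimization then settle $N>400$. The remaining cases rest on Sutherland's computation of $\Phi_N$ for $N\leq400$.

Later, Breuer, Gij\'on G\'omez and Pazuki \cite{BGP} lowered $4.436$ to $4.238$. Using a Farey dissection, they also showed that $\log\log N+4.436$ may be replaced by $9.5387$, a constant which Zhang \cite{Zh} reduced to $7.6928$. These arguments are computer-assisted too, and the last two bounds imply (\ref{eq:BP}) only for values of $N$ beyond $10^{11}$.

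Our purpose is to give a direct proof of the following statement.

\begin{thm}\label{Main}
For every $N\geq1$ we have
\[
h(\Phi_N)\leq 6\psi(N)\big[\log N-2\lambda_N+3.5\big].
\]
\end{thm}

Since $\log\log 2+4.436>4$, this contains (\ref{eq:BP}) for every $N\geq2$.

The proofs described above estimate $\Phi_N(X,j(\tau))$ at individual points $\tau$. We estimate it only on average over the line $\Im\tau=1$. Its roots are values of $j$ at points which then also move along horizontal lines, so all we need is the mean of $\log(1+|j|)$ on such a line. Parseval's identity for theta series bounds this mean with the right leading term (Lemma \ref{lem:mean}), and Jensen's formula leads back from means to coefficients (Lemma \ref{lem:coeff}). No reduction to the fundamental domain, recursion, Farey dissection or interpolation is involved, and small $N$ need no separate treatment.

Several ingredients come from earlier work. Multiplying $j$ by the discriminant $\Delta$ and then using the concavity of the logarithm are steps we take from \cite{BP}. As in that paper, $\lambda_N$ enters through an identity of Autissier \cite{Aut}, which we reprove. Lemma \ref{lem:coeff} adapts Mahler's comparison between the coefficients and the measure of a polynomial \cite{Mah}. Working with mean growth instead of pointwise growth is standard in Nevanlinna theory; see \cite[\S6]{CDT} for another arithmetic use of it.

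Only the constant in Theorem \ref{Main} is open to improvement, since by \cite[Theorem 1.1]{BGP} the reverse inequality holds with $-0.0351$ in place of $3.5$. Remark \ref{rem:better} lowers $3.5$ to $2.9$ in a few more lines. For comparison, the data in \cite{BP} show that $2.1$ is admissible when $N\leq400$. For large prime $N$ the bound of \cite{BrSu} remains sharper than ours.

\section{Preliminary results}

Let $\BH$ be the upper half-plane. For $\tau\in\BH$ and real $t$ we write $q^t=e^{2\pi i t\tau}$. We use the normalizations
\[
E_4=1+240\sum_{n\geq1}\frac{n^3q^n}{1-q^n},\qquad
\Delta=q\prod_{n\geq1}(1-q^n)^{24},\qquad
j=\frac{E_4^3}{\Delta}=\frac1q+744+\cdots.
\]
The $q$-expansions of $E_4$ and $1/\Delta$ have non-negative coefficients, hence so does that of $j$. Therefore
\begin{equation}\label{eq:1728}
|j(x+i)|\leq j(i)=1728\quad\text{for all real $x$.}
\end{equation}

For a function $f$ on $\BH$ of period $1$ and for $y>0$, we put
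\[
M_y(f)=\int_0^1 f(x+iy)\,dx .
\]
This is the mean of $f$ on the circle $|q|=e^{-2\pi y}$. If $g$ is holomorphic in the unit disc and $g(0)=1$, then by Jensen's formula the mean of $\log|g|$ on this circle is non-negative, and it is zero if $g$ has no zeros. Taking $g=\Delta/q$ and $g=q(j-\alpha)$, we get
\begin{equation}\label{eq:jensen}
M_y(\log|\Delta|)=-2\pi y
\qquad\text{and}\qquad
M_y(\log|j-\alpha|)\geq2\pi y\quad\text{for all $\alpha\in\BC$.}
\end{equation}

Let $C_N$ be the set of integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $ad=N$, $0\leq b<d$ and $\gcd(a,b,d)=1$. For $\gamma\in C_N$ we write
\[
\tau_\gamma=\frac{a\tau+b}{d}\qquad\text{and}\qquad y_\gamma=\frac ad .
\]
We recall from \cite[Chapter 5]{Lang} that $C_N$ has $\psi(N)$ elements, that $\Phi_N$ has degree $\psi(N)$ in each variable, and that
\begin{equation}\label{eq:product}
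\Phi_N\big(X,j(\tau)\big)=\prod_{\gamma\in C_N}\big(X-j(\tau_\gamma)\big).
\end{equation}

We need the arithmetic and geometric means of the $y_\gamma$. The first identity below is used in \cite[\S3]{BGP}, and the second is \cite[Lemme 2.3]{Aut}.

\begin{lemma}\label{lem:sums}
For every $N\geq1$,
\[
\sum_{\gamma\in C_N}y_\gamma=\psi(N)
\qquad\text{and}\qquad
-\sum_{\gamma\in C_N}\log y_\gamma=\psi(N)\big(\log N-2\lambda_N\big).
\]
\end{lemma}

\begin{proof}
The number of matrices in $C_N$ with diagonal $(a,d)$ is
\[
w(a,d)=d\prod_{p|\gcd(a,d)}\Big(1-\frac1p\Big).
\]
Summing the relation $\frac ad\,w(a,d)=w(d,a)$ over $ad=N$ gives the first identity.

As $y_\gamma=a^2/N$, the second identity says that the mean of $\log a$ over $C_N$ is $\lambda_N$. The weight $w(a,d)$ is the product over all primes $p$ of its values at the $p$-parts of $(a,d)$. So this mean is an additive function of $N$, as is $\lambda_N$, and we may assume $N=p^n$. If $p\mid a$, then $w(a,d)$ equals Euler's function $\varphi(d)$. Hence, for $1\leq k\leq n$, the number of matrices with $p^k\mid a$ is $\sum_{d|p^{n-k}}\varphi(d)=p^{n-k}$. It follows that
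\[
\sum_{\gamma\in C_N}\log a=\sum_{k=1}^n p^{n-k}\log p=\frac{p^n-1}{p-1}\log p=\psi(N)\lambda_N.\qedhere
\]
\end{proof}

Finally, consider Jacobi's theta constants
\[
\theta_2=\sum_{n\in\BZ+1/2}q^{n^2/2},\qquad
\theta_3=\sum_{n\in\BZ}q^{n^2/2},\qquad
\theta_4=\sum_{n\in\BZ}(-1)^nq^{n^2/2},
\]
together with the two series
\[
A=\theta_3(2\tau)=1+2\sum_{\substack{n\geq2\\ n\text{ even}}}q^{n^2/4},
\qquad
B=\theta_2(2\tau)=2\sum_{\substack{n\geq1\\ n\text{ odd}}}q^{n^2/4}.
\]
They satisfy the following classical identities, see for instance \cite[Chapter 4]{CS}:
\begin{gather}
E_4=\tfrac12\big(\theta_2^8+\theta_3^8+\theta_4^8\big),\qquad
\Delta=\tfrac1{256}(\theta_2\theta_3\theta_4)^8,\label{eq:jacobi}\\
\theta_2^2=2AB,\qquad \theta_3^2=A^2+B^2,\qquad \theta_4^2=A^2-B^2.\label{eq:dupl}
\end{gather}

\begin{lemma}\label{lem:theta}
Let $T=|A|^2+|B|^2$. Everywhere on $\BH$ we have
\[
(1+|j|)\,|\Delta|\leq\Big(1+\frac1{256}\Big)T^{12}.
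\]
\end{lemma}

\begin{proof}
The left-hand side is $|\Delta|+|E_4|^3$. By (\ref{eq:dupl}) we have $|\theta_k|^2\leq T$ for $k=2,3,4$, so $|\Delta|\leq T^{12}/256$. Substituting (\ref{eq:dupl}) into (\ref{eq:jacobi}) gives $E_4=A^8+14A^4B^4+B^8$. With $u=|A|^2$ and $v=|B|^2$, we deduce that
\[
|E_4|\leq u^4+14u^2v^2+v^4=(u+v)^4-4uv(u-v)^2\leq T^4.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{Main}}

We begin with the main estimate, which does not involve $N$.

\begin{lemma}\label{lem:mean}
For every $y>0$,
\[
M_y\big(\log(1+|j|)\big)\leq-6\log y+2\pi y+12\log(2+\sqrt y)+\frac1{256}.
\]
\end{lemma}

\begin{proof}
Both $A$ and $q^{-1/4}B$ are power series in $q$. So $T$ has period $1$, and Parseval's identity gives
\begin{equation}\label{eq:parseval}
M_y(T)=1+4\sum_{n\geq1}e^{-\pi n^2y}\leq1+4\int_0^\infty e^{-\pi t^2y}\,dt=\frac{2+\sqrt y}{\sqrt y}.
\end{equation}
Take logarithms in Lemma \ref{lem:theta} and apply $M_y$. By (\ref{eq:jensen}) and the concavity of the logarithm,
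\[
M_y\big(\log(1+|j|)\big)-2\pi y\leq12M_y(\log T)+\frac1{256}\leq12\log M_y(T)+\frac1{256}.
\]
Inserting (\ref{eq:parseval}) proves the lemma.
\end{proof}

Next we bound the coefficients of a polynomial by a mean over the line $\Im\tau=1$.

\begin{lemma}\label{lem:coeff}
If $P\in\BC[Y]$ is non-zero and has degree at most $n$, then
\[
h(P)\leq M_1\big(\log|P(j)|\big)+n\log\big(1+1729e^{-2\pi}\big).
\]
\end{lemma}

\begin{proof}
For $\alpha\in\BC$ put $m(\alpha)=\exp M_1(\log|j-\alpha|)$. Then $m(\alpha)\geq|\alpha|-1728$ by (\ref{eq:1728}), and $m(\alpha)\geq e^{2\pi}$ by (\ref{eq:jensen}). Hence
\[
1+|\alpha|\leq m(\alpha)+1729\leq\big(1+1729e^{-2\pi}\big)m(\alpha).
\]
Write $P=c\prod_k(Y-\alpha_k)$. Every coefficient of $P$ has absolute value at most $|c|\prod_k(1+|\alpha_k|)$, while $|c|\prod_k m(\alpha_k)=\exp M_1(\log|P(j)|)$. The claim follows.
\end{proof}

We can now prove the theorem. Regard $\Phi_N$ as a polynomial in $X$, and choose among its coefficients a polynomial $P\in\BZ[Y]$ with $h(P)=h(\Phi_N)$. By (\ref{eq:product}),
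\[
\log|P(j(\tau))|\leq\sum_{\gamma\in C_N}\log\big(1+|j(\tau_\gamma)|\big).
\]
Put $\tau=x+i$ and average over $0\leq x\leq N$. The point $\tau_\gamma$ then moves at constant speed along a horizontal segment with imaginary part $y_\gamma$. This segment has length $aN/d=a^2$, a whole number of periods of $j$. Thus
\begin{align*}
M_1\big(\log|P(j)|\big)
&\leq\sum_{\gamma\in C_N}M_{y_\gamma}\big(\log(1+|j|)\big)\\
&\leq-6\sum_{\gamma\in C_N}\log y_\gamma
+\sum_{\gamma\in C_N}\Big[2\pi y_\gamma+12\log\big(2+\sqrt{y_\gamma}\big)+\frac1{256}\Big]
\quad\text{(by Lemma \ref{lem:mean})}\\
&\leq6\psi(N)\big[\log N-2\lambda_N\big]+\psi(N)\Big[2\pi+12\log3+\frac1{256}\Big]
\quad\text{(by Lemma \ref{lem:sums}).}
\end{align*}
In the last step we used that the expression in brackets is a concave function of $y_\gamma$, and that the $y_\gamma$ have mean $1$. Lemma \ref{lem:coeff} with $n=\psi(N)$ now gives
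\begin{equation}\label{eq:final}
h(\Phi_N)\leq6\psi(N)\big[\log N-2\lambda_N\big]
+\psi(N)\Big[\log\big(1729+e^{2\pi}\big)+12\log3+\frac1{256}\Big].
\end{equation}
As $e^{2\pi}<536$, the last bracket is less than $7.73+13.19+0.01<21=6\cdot3.5$. This proves Theorem \ref{Main}.\qed

\begin{rem}\label{rem:better}
A closer estimate of the sum in (\ref{eq:parseval}) improves the constant. Put $s(y)=\sum_{n\geq1}e^{-\pi n^2y}$, so that $M_y(T)=1+4s(y)$. From $e^{-t}\leq1/(et)$ for $t>0$ we get $4s(y)\leq2\pi/(3ey)<1/y$. For $y\geq1$ this gives $M_y(T)^2\leq1+3/y$. For $y\leq1$, the functional equation $1+2s(y)=y^{-1/2}\big(1+2s(1/y)\big)$ gives
\[
M_y(T)=\frac{2+4s(1/y)}{\sqrt y}-1\leq\frac2{\sqrt y}+\sqrt y-1\leq\frac2{\sqrt y}.
\]
In both cases $M_y(T)^2\leq(4+y)/y$. So the term $12\log(2+\sqrt y)$ in Lemma \ref{lem:mean} may be replaced by $6\log(4+y)$, which is again concave. In (\ref{eq:final}) this replaces $12\log3$ by $6\log5<9.66$, and we obtain
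\[
h(\Phi_N)\leq6\psi(N)\big[\log N-2\lambda_N+2.9\big]\quad\text{for all $N\geq1$.}
\]
\end{rem}

\end{document}
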